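\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\H{\mathbb{H}}

\begin{document}

\title[Coxeter dominoes and $2$-Salem numbers]{A short proof that Coxeter dominoes\\ yield $2$-Salem numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Umemoto found two infinite families of cocompact Coxeter groups in $\H^4$ whose growth rates are $2$-Salem numbers.
Her proof excludes factors of degrees $2$, $4$, $6$ and $8$ from the denominators of the growth functions, one degree at a time.
We give a short proof of her theorem.
In the variable $t+t^{-1}$ and modulo $3$, each family reduces to a single polynomial of degree $9$, whose irreducibility follows from a few lines of algebra in $\F_{27}$ and $\F_{81}$.
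\end{abstract}

\maketitle

\section{Introduction}
The reflections in the facets of a compact Coxeter polytope in hyperbolic space $\H^d$ generate a Coxeter group whose growth rate is an algebraic integer.
For $d=2,3$ this is a Salem number or a quadratic unit, by work of Cannon, Wagreich and Parry \cite{CW,Pa}.
For $d=4$ the statement fails (see \cite{KP}), and one is led to the $2$-Salem numbers of Kerada \cite{Ker}.
T.~Zehrt and C.~Zehrt \cite{ZZ} found infinitely many groups in $\H^4$ for which the denominator of the growth function has four real roots and all other roots on the unit circle.
To obtain $2$-Salem numbers from such polynomials, one has to control their factorization.

Umemoto \cite{U} did this for \emph{Coxeter dominoes}, which are polytopes glued from copies of a truncated simplex.
Their growth functions have denominators $Q_{\ell,m,n}(t)$ of degree $18$, where $\ell,m,n$ count the gluings.
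Her main theorem \cite[Theorem 3]{U} states that for $n\equiv1\pmod 3$ the polynomials $Q_{n,0,n}$ and $Q_{0,n,n}$ are irreducible, and that the corresponding growth rates are $2$-Salem numbers.
She excludes quadratic factors by a sign analysis.
For each of the degrees $4$, $6$ and $8$, she then eliminates the coefficients of the cofactor and runs through the residues modulo $3$ of the coefficients of the factor.
The case of degree $4$ is written out in \cite{U}, and the omitted details are the subject of the supplement \cite{U2}.

In this paper we prove the theorem without elimination and without enumerating possible factors.
We write $Q_{\ell,m,n}(t)=t^9F_{\ell,m,n}(t+t^{-1})$ and observe that, modulo $3$, the polynomial $F_{\ell,m,n}(x)$ becomes
\[
(x+1)(x-1)^8-x\qquad\text{or}\qquad -x^9-(x+1)^5(x-1)^4
\]
in the two families.
These shapes make it easy to see that there is no root in $\F_{27}$ or $\F_{81}$, and irreducibility follows.
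The proof applies to every domino with $(\ell,m,n)\equiv(1,0,1)$ or $(0,1,1)\pmod 3$ (Theorem \ref{main}).

The choice of the prime $3$ is Umemoto's.
Passing to the trace polynomial $F_{\ell,m,n}$ is a classical device for Salem numbers (see \cite{Sm}), and looking for roots in small extension fields is the usual irreducibility test over a finite field (see \cite{Ra}).
Our contribution is the pair of identities modulo $3$ and the argument based on them.
The growth functions and the location of their poles are known from \cite{U}; we derive both again, so that no result of \cite{U} or \cite{ZZ} is assumed.

In \S2 we recall growth functions and $2$-Salem numbers, and in \S3 we construct the dominoes.
In \S4 we compute their growth functions and prove the main theorem.

\section{Growth rates of cocompact hyperbolic Coxeter groups}
\subsection{Growth functions of Coxeter groups}
Let $P\subset\H^d$ be a compact Coxeter polytope, and let $W$ be the group generated by the set $S$ of reflections in its facets.
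The \emph{growth function} is $f_P(t)=\sum_{w\in W}t^{l_S(w)}$, where $l_S$ is the word length.
The \emph{growth rate} is the reciprocal of its radius of convergence.
For $J\subset S$, let $f_J$ be the growth function of the subgroup $W_J$ generated by $J$.
Steinberg's formula \cite[Corollary 1.29]{St} reads
\begin{equation}\label{st}
\sigma_P:=\frac1{f_P(t^{-1})}=\sum_{J\subset S,\ |W_J|<\infty}\frac{(-1)^{|J|}}{f_J(t)}.
\end{equation}
The sets $J$ in this sum correspond to the faces of $P$, including $P$ itself, and $|J|$ is the codimension \cite[Theorem 3.1]{V}.

Put $[j]=1+t+\dots+t^{j-1}$ and $[i,j,\dots]=[i][j]\cdots$.
By Solomon's formula \cite{So}, the dihedral group of order $2j$ has growth function $[2,j]$, and the groups $A_1$, $A_1^3$, $A_3$, $H_3$ have growth functions $[2]$, $[2,2,2]$, $[2,3,4]$, $[2,6,10]$.

\subsection{$2$-Salem numbers}
\begin{defi}[\cite{Ker}]
An algebraic integer $\alpha$ with $|\alpha|>1$ is a \emph{$2$-Salem number} if exactly one of its other conjugates lies outside the closed unit disc, and at least one lies on the unit circle.
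\end{defi}

\section{Construction of the Coxeter dominoes}
The building block is due to Schlettwein \cite{Sc}; see also \cite[\S4]{U}.
Let $\Gamma$ be the Coxeter graph on the nodes $1,\dots,5$ with edges $12$, $34$ labeled $5$ and edges $23$, $14$, $25$, $45$ labeled $3$.
With $c=\cos(\pi/5)$, its Gram matrix has eigenvalues
\[
1,\qquad 1\pm\left(c-\tfrac12\right),\qquad 1\pm\sqrt{c^2+c+\tfrac34},
\]
and hence signature $(4,1)$.
Any three nodes generate a finite group.
Deleting one node leaves the graph of a compact Coxeter tetrahedron in $\H^3$, of one of three types:
\begin{itemize}
\item[$A$:] a cycle labeled $5,3,3,3$ (delete $1$ or $3$);
\item[$B$:] three edges labeled $5,3,3$ with a common node (delete $2$ or $4$);
\item[$C$:] a cycle labeled $5,3,5,3$ (delete $5$).
\end{itemize}
By \cite[Theorems 2.1 and 3.1]{V}, $\Gamma$ therefore defines a simplex in the projective model whose edges all meet $\H^4$ and whose vertices all lie outside the closure of $\H^4$.
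The polar hyperplane of a vertex is orthogonal to the four facets through that vertex.
The polar hyperplanes of the two ends of an edge cut off disjoint segments of that edge, and cross it inside $\H^4$.
Cutting along all five polar hyperplanes thus gives a Coxeter polytope $T$, which is compact because its twenty vertices lie in $\H^4$.
Its five new facets, called \emph{orthogonal facets}, are pairwise disjoint tetrahedra of types $A,A,B,B,C$.

Start with $T$ and attach $n$ further copies one at a time, each along an unused orthogonal facet of matching type.
At each step the facets adjacent to the gluing facet fuse in pairs, so the result is again a compact Coxeter polytope (cf.\ \cite[Chapter II, \S5]{V}).
We call it a \emph{domino of type $(\ell,m,n)$} if $\ell$ gluings are along $A$, $m$ are along $B$, and the remaining $k=n-\ell-m$ are along $C$.
Chains of types $(n,0,n)$ and $(0,n,n)$ exist for every $n$.

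\section{Main theorem}
\subsection{Growth functions of Coxeter dominoes}
Define
\begin{align*}
F_T&=x^9-6x^8-6x^7+43x^6+11x^5-91x^4-4x^3+55x^2-3x-6,\\
F_A&=-4x^8+2x^7+28x^6-9x^5-57x^4+12x^3+31x^2-5x-2,\\
F_B&=-4x^8+x^7+30x^6-5x^5-65x^4+8x^3+39x^2-4x-4,\\
F_C&=-4x^8+2x^7+29x^6-9x^5-63x^4+11x^3+41x^2-3x-6,
\end{align*}
and put
\[
F_{\ell,m,n}=F_T+\ell F_A+mF_B+kF_C,\qquad Q_{\ell,m,n}(t)=t^9F_{\ell,m,n}(t+t^{-1}).
\]
These are monic integer polynomials of degrees $9$ and $18$.
Expanded in $t$, the second is the polynomial $Q_{\ell,m,n}$ of \cite[Theorem 1]{U}.

\begin{prop}\label{growth}
The growth function of a domino of type $(\ell,m,n)$ equals $[2,4,6,10]/Q_{\ell,m,n}(t)$.
\end{prop}

\begin{proof}
Put $\theta=(t-1)/(t+1)$, so that $2/[2]=1-\theta$.
Let $Z$ be an orthogonal facet of a domino.
In \eqref{st}, the faces contained in $Z$ contribute $-\sigma_Z/[2]$, and the other faces meeting $Z$ contribute $\sigma_Z$.
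When a copy of $T$ is attached along $Z$, the former disappear on both sides and the latter fuse in pairs.
So the sum \eqref{st} changes by
\begin{equation}\label{glue}
\sigma_T+2\sigma_Z/[2]-\sigma_Z=\sigma_T-\theta\sigma_Z .
\end{equation}
This is the gluing formula of \cite{ZZ}.

It remains to evaluate $\sigma_T$ and $\theta\sigma_Z$.
The following table counts the sets $J$ of at most three nodes of each graph according to $f_J$.
\[
\begin{array}{c|cccccccc}
 &1&[2]&[2,2]&[2,3]&[2,5]&[2,2,2]&[2,3,4]&[2,6,10]\\ \hline
\Gamma&1&5&4&4&2&1&3&6\\
A&1&4&2&3&1&0&2&2\\
B&1&4&3&2&1&1&1&2\\
C&1&4&2&2&2&0&0&4
\end{array}
\]
Put $x=t+t^{-1}$, $D=(x-2)(x+1)(x^2+x-1)$ and
\[
\Pi=t^{-9}[2,4,6,10]=(x+2)^2x(x^2-1)(x^2+x-1)(x^2-x-1).
\]
Summing \eqref{st} along the last three rows gives $\Pi\theta\sigma_Z=Dh_Z$, where
\begin{align*}
h_A&=x^5-2x^4-4x^3+8x^2-2,\\
h_B&=x^5-2x^4-3x^3+6x^2-1,\\
h_C&=x^5-2x^4-4x^3+7x^2.
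\end{align*}
Let $\sigma_\Gamma$ be the sum along the first row, and let $\Sigma=2\sigma_A+2\sigma_B+\sigma_C$.
Then $\sigma_T=\sigma_\Gamma-\Sigma/[2]=(\sigma_\Gamma-\Sigma/2)+\theta\Sigma/2$.
In the bracket the terms with $|J|=3$ cancel, leaving
\begin{align*}
\sigma_\Gamma-\frac{\Sigma}{2}
&=-\frac32+\frac5{[2]}-\frac2{[2,2]}-\frac2{[2,3]}-\frac1{[2,5]}\\
&=\frac2{x+2}-\frac{x-1}{x+1}-\frac{x^2-x-1}{2(x^2+x-1)}.
\end{align*}
Multiplying by $\Pi$ and adding $D(h_A+h_B+h_C/2)$ gives $\Pi\sigma_T=F_T$.
Also $F_T-Dh_Z=F_Z$ for $Z=A,B,C$.
By \eqref{glue}, the sum \eqref{st} for the domino is $F_{\ell,m,n}(x)/\Pi(x)$.
This is unchanged by $t\mapsto t^{-1}$, so the growth function is its reciprocal.
\end{proof}

\subsection{Growth rates of Coxeter dominoes and $2$-Salem numbers}
We first locate the roots.
A similar sign table for $-F_{\ell,m,n}(-x)$ is used in the proof of \cite[Theorem 2(3)]{U} to exclude quadratic factors.

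\begin{prop}\label{roots}
$F_{\ell,m,n}$ has seven roots in $(-2,2)$, one in $(2,3)$ and one in $(3,\infty)$.
\end{prop}

\begin{proof}
With $\varphi=(1+\sqrt5)/2$ we have the following values.
The entries at the irrational points are the remainders modulo $x^2\pm x-1$.
\[
\begin{array}{c|rrrrrrrrr}
x&-2&-\varphi&-1&-1/\varphi&0&1/\varphi&1&2&3\\ \hline
F_T&-84&2&-4&6&-6&2&-6&32&-5784\\
F_A&-76&2&-4&4&-2&2&-4&32&-7676\\
F_B&-16&2&-4&4&-4&2&-4&32&-8116\\
F_C&-68&2&-4&2&-6&2&-2&32&-7368
\end{array}
\]
Since $\ell,m,k\ge0$, the signs of $F_{\ell,m,n}$ alternate at these nine points.
Finally, $F_{\ell,m,n}(x)>0$ for large $x$.
\end{proof}

The next proposition is the key step.
In $\F_3[x]$ we have $(x-1)^8=1+x+\dots+x^8$ and $(x^2-1)^4=(x^6-1)(x^2-1)$.
Hence, modulo $3$,
\begin{equation}\label{mod3}
\begin{split}
F_T+F_A&\equiv x^9-x^8-x^7-x^6-x^5-x^4-x^3-x^2+x+1\\
&\equiv (x+1)(x-1)^8-x=:g_A,\\
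F_T+F_B&\equiv x^9-x^8+x^7+x^6+x^3+x^2-x-1\\
&\equiv -x^9-(x+1)^5(x-1)^4=:g_B.
\end{split}
\end{equation}

\begin{prop}\label{key}
The polynomials $g_A$ and $g_B$ are irreducible over $\F_3$.
\end{prop}

\begin{proof}
A reducible polynomial of degree $9$ has an irreducible factor of degree at most $4$, and hence a root in $\F_{27}$ or $\F_{81}$.
Suppose that $y$ is such a root of $g_A$ or $g_B$.
By inspection $y\notin\F_3$.
We shall use that $z^{(q-1)/2}=\pm1$ for nonzero $z\in\F_q$.

\smallskip
(A) Suppose that $(y+1)(y-1)^8=y$.

If $y\in\F_{81}$, then $(y-1)^{80}=1$, and taking tenth powers gives $(y+1)^{10}=y^{10}$.
As $(y+1)^{10}=(y^9+1)(y+1)$, this says that $0=y^9+y+1=(y-1)^9+(y-1)$.
So $(y-1)^8=-1$.
Then $-(y+1)=y$, that is, $y=1$, a contradiction.

If $y\in\F_{27}$, then $(y-1)^{26}=1$.
Cubing and multiplying by $(y-1)^2$ gives $y^3+1=y^3(y-1)^2$, that is, $y^4(y+1)=1$.
But the quintic $z^4(z+1)-1$ has no root in $\F_9$: such a root would have $z^4=\pm1$, hence lie in $\F_3$, and $0,\pm1$ are not roots.
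So the quintic is irreducible and has no root in $\F_{27}$, a contradiction.

\smallskip
(B) Suppose that $-y^9=(y+1)^5(y-1)^4$.
Put $s=(y-1)/(y+1)$, so that $s\notin\F_3$ and $s+1=-y/(y+1)$.
Dividing the equation by $(y+1)^9$ gives
\begin{equation}\label{tri}
s^9+1=(s+1)^9=s^4 .
\end{equation}
It suffices to show that $s^4\in\F_3$, for then \eqref{tri} forces $s\in\F_3$.

If $s\in\F_{27}$, then $s^4(s^4-1)=s^{13}=\pm1$.
So $s^4$ satisfies a quadratic equation over $\F_3$, and $s^4\in\F_9\cap\F_{27}=\F_3$.

If $s\in\F_{81}$, then $s+1=(s+1)^{81}=s^{36}$, so $s^4(s+1)=s^{40}=\pm1$.
Multiplying $s^9+1=s^4$ by $(s+1)^2$ therefore gives $s+(s+1)^2=\pm(s+1)$.
So $s\in\F_9$, and $s^4=\pm1$.
\end{proof}

Trinomials of the size of $s^9-s^4+1$ have long been tabulated \cite{BW}; the argument above makes tables unnecessary.

\begin{theo}\label{main}
Suppose that $(\ell,m,n)\equiv(1,0,1)$ or $(0,1,1)\pmod 3$.
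Then $Q_{\ell,m,n}$ is irreducible over $\Z$, and the growth rate of every domino of type $(\ell,m,n)$ is a $2$-Salem number.
In particular, this holds for the types $(n,0,n)$ and $(0,n,n)$ whenever $n\equiv1\pmod3$.
\end{theo}

\begin{proof}
Here $k\equiv0\pmod3$, so by \eqref{mod3} the monic polynomial $F_{\ell,m,n}$ reduces to $g_A$ or $g_B$.
By Proposition \ref{key} it is irreducible over $\Q$.

By Proposition \ref{roots}, $Q_{\ell,m,n}$ has fourteen non-real roots on the unit circle and four real roots $\alpha^{\pm1},\beta^{\pm1}$ with $\alpha>\beta>1$.
Let $\omega$ be a non-real root.
The field $\Q(\omega+\omega^{-1})$ is real of degree $9$, so $\Q(\omega)$ has degree $18$.
Thus $Q_{\ell,m,n}$ is irreducible, and $\alpha$ is a $2$-Salem number.

The numerator $[2,4,6,10]$ in Proposition \ref{growth} vanishes only on the unit circle.
So the pole of the growth function nearest to $0$ is $\alpha^{-1}$, and the growth rate is $\alpha$.
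\end{proof}

The trace of $\alpha$ is $4n+6$, so each of the two families gives infinitely many distinct $2$-Salem numbers.

\begin{thebibliography}{99}
\bibitem{BW} J. T. B. Beard, Jr. and K. I. West, \emph{Factorization tables for trinomials over $\mathrm{GF}(q)$}, Math. Comp. 30 (1976), 179--183.
\bibitem{CW} J. W. Cannon and P. Wagreich, \emph{Growth functions of surface groups}, Math. Ann. 293 (1992), 239--257.
\bibitem{KP} R. Kellerhals and G. Perren, \emph{On the growth of cocompact hyperbolic Coxeter groups}, European J. Combin. 32 (2011), 1299--1316.
\bibitem{Ker} M. Kerada, \emph{Une caract\'erisation de certaines classes d'entiers alg\'ebriques g\'en\'eralisant les nombres de Salem}, Acta Arith. 72 (1995), 55--65.
\bibitem{Pa} W. Parry, \emph{Growth series of Coxeter groups and Salem numbers}, J. Algebra 154 (1993), 406--415.
\bibitem{Ra} M. O. Rabin, \emph{Probabilistic algorithms in finite fields}, SIAM J. Comput. 9 (1980), 273--280.
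\bibitem{Sc} A. Schlettwein, \emph{Hyperbolische Simplexe}, Diplomarbeit, Universit\"at Basel, 1995.
\bibitem{Sm} C. Smyth, \emph{Seventy years of Salem numbers}, Bull. Lond. Math. Soc. 47 (2015), 379--395.
\bibitem{So} L. Solomon, \emph{The orders of the finite Chevalley groups}, J. Algebra 3 (1966), 376--393.
\bibitem{St} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).
\bibitem{U} Y. Umemoto, \emph{The growth function of Coxeter dominoes and $2$-Salem numbers}, Algebr. Geom. Topol. 14 (2014), 2721--2746. Our numbering refers to the preprint \emph{Growth rates of cocompact hyperbolic Coxeter groups and $2$-Salem numbers}, arXiv:1306.3443.
\bibitem{U2} Y. Umemoto, \emph{Growth rates of cocompact hyperbolic Coxeter groups and $2$-Salem numbers} (in Japanese), RIMS K\^oky\^uroku 1876 (2014), 70--83.
\bibitem{V} E. B. Vinberg, \emph{Hyperbolic reflection groups}, Russian Math. Surveys 40 (1985), no. 1, 31--75.
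\bibitem{ZZ} T. Zehrt and C. Zehrt, \emph{The growth function of Coxeter garlands in $\H^4$}, Beitr. Algebra Geom. 53 (2012), 451--460.
\end{thebibliography}

\end{document}
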